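# Non-existence of strong conical shocks on finite projectiles in potential flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** A circular cone in a supersonic stream admits both a weak and a strong attached shock. It is a classical question which of them occurs at the tip of a finite projectile. We answer it for three-dimensional steady potential flow. Consider a convex, or merely star-shaped, projectile inside a cone that admits an attached shock. In every admissible flow the bow shock is attached. If the flow has a conical limit at a circular tip, that limit is the weak solution. We assume no symmetry or smallness, and we allow sonic surfaces and further shocks.

## 1 Introduction

A body in a supersonic stream is preceded by a shock wave, its *bow shock*. For an infinite circular cone aligned with the stream, Busemann [2] and Taylor and Maccoll [17] reduced the flow to an ordinary differential equation. If the cone is not too wide, there is a solution whose shock is a circular cone attached to the tip. In general there are two, called *weak* and *strong*, and both satisfy the entropy condition. On projectiles one observes the weak one.

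Why is the strong one absent? The question goes back at least to Courant and Friedrichs [7, pp. 317–318, 414]; see also the introduction of [12]. Both flows are exact solutions near the tip, so an answer has to use the rest of the flow. That is difficult for a finite body. Behind a strong shock the gas would be subsonic, then cross an unknown sonic surface, and then possibly form more shocks.

For wedges a good deal is known. Rylov [16], continuing work of Nikol'skii, excluded the strong shock in plane symmetric Euler flow past a finite convex profile by following isobars. Elling and Liu [10] and Bae, Chen and Feldman [1] constructed self-similar potential flows onto a wedge which have the weak shock at the tip. Elling [8] showed that their strong analogues do not exist. See [13] for instability on three-dimensional wedges and [9] for recent work on blunt ones.

For cones, the rigorous results concern perturbations of a given conical flow past an infinite body. Supersonic conical shocks are stable in various senses [5, 6, 12, 14]. Transonic ones can persist as well in potential flow [4, 18], while for the full Euler system there is an instability result [19]. We know of no theorem that excludes the strong shock on a finite three-dimensional body, even with axial symmetry, or that forces the shock on such a body to be attached.

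We use the idea of [8]. There the velocity potential is measured against the state at the corner. A minimum on the shock is impossible because the shock would have the wrong strength, and a subsolution that is homogeneous of degree one finishes the argument when the corner is of strong type. Here the subsolution is a Taylor–Maccoll flow weaker than the strong one. We continue it into its own cone by a radial flow, which handles all star-shaped bodies at once. It is subsonic everywhere, so it can touch the actual potential only where the actual flow is subsonic. The supersonic part of the flow therefore never has to be analysed.

We prove two results, for every supersonic Mach number, every adiabatic exponent $\gamma\ge1$ and every cone angle that admits an attached shock.

- The bow shock lies inside a definite cone with its vertex at the tip, so it is attached (Theorem 4).
- If the flow has a conical limit with one shock at a circular tip, the limit is the weak Taylor–Maccoll flow (Theorem 6).

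These are statements about all flows in a class defined in Section 3.1. We do not construct flows.

## 2 Steady potential flow

### 2.1 Equations

Write $x=(x_1,\bar x)\in\mathbb R\times\mathbb R^2$. Let $\omega$ be the angle between $x$ and $e_1$, and let $K_\theta$ be the closed cone $\{\omega\le\theta\}$.

The gas is polytropic with exponent $\gamma\ge1$. By Bernoulli's law, the density $\rho$ and sound speed $c$ are functions of the speed $q=|\nabla\phi|$:
$$c^2=c_0^2-\tfrac{\gamma-1}2q^2,\qquad \frac{d\ln\rho}{d\ln q}=-M^2,\qquad M=\frac qc .$$
Beyond the vacuum speed we set $\rho=0$. The potential solves
$$\nabla\cdot A(\nabla\phi)=0,\qquad A(v)=\rho(|v|)\,v. \tag{1}$$
There is a critical speed $c_*$ such that $M<1$ exactly for $q<c_*$. The Jacobian $\rho\,(\mathrm{Id}-v\otimes v/c^2)$ of $A$ is positive definite for these speeds, so
$$(A(v)-A(\tilde v))\cdot(v-\tilde v)>0\qquad\text{if } |v|,|\tilde v|<c_*,\ v\ne\tilde v. \tag{2}$$
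We also use the increasing function of $q$
$$\kappa:=\frac{dM^2}{d\ln q}=M^2\big(2+(\gamma-1)M^2\big).$$

The incoming flow is $\phi^I=Ux_1$ with $U>c_*$. Its density is $\rho^I$, its sound speed $c^I$, and its Mach angle $\mu=\arcsin(c^I/U)$.

### 2.2 Shock polar

Across a shock the potential and the normal mass flux are continuous. Let $n$ be the downstream unit normal, with $n_1=\sin\beta$ and $\mu<\beta\le\pi/2$. There is exactly one downstream velocity $V(n)\ne Ue_1$, and it has the following standard properties (see [10, §2]). It depends smoothly on $n$ and tends to $Ue_1$ as $\beta\downarrow\mu$. The jump $Ue_1-V(n)$ is a positive multiple of $n$. The density ratio $N=\rho/\rho^I$ exceeds $1$, and the downstream normal Mach number $M_n$ is less than $1$.

For $\beta<\pi/2$, let $q$ be the downstream speed and $\delta$ the turning angle. Put $s=\tan(\beta-\delta)$ and $y=(1-M^2)s^2$, so that $1+y=(1+s^2)(1-M_n^2)>0$. The shock conditions are
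$$q\cos(\beta-\delta)=U\cos\beta,\qquad \rho q\sin(\beta-\delta)=\rho^IU\sin\beta .$$
They give $\tan\beta=Ns$. From this and from logarithmic differentiation,
$$s\cot\delta=\frac{1+Ns^2}{N-1},\qquad \frac{d\ln q}{d\beta}=-\frac{s(N^2-1)}{N(1+y)},\qquad \frac{d\delta}{d\beta}=\frac{(N-1)(1/N-y)}{1+y}. \tag{3}$$
So $q$ decreases strictly. There is a unique *sonic angle* $\beta_s\in(\mu,\pi/2)$, and the downstream flow is subsonic exactly for $\beta>\beta_s$.

We need one inequality on the polar:
$$(N-1)\,\kappa s^4<2(1+s^2)(1+y). \tag{4}$$
To prove it, put $\kappa_n=M_n^2(2+(\gamma-1)M_n^2)$. Multiply the downstream normal velocity by $t\in[1,N]$ and keep the tangential velocity fixed. The squared normal Mach number becomes
$$m(t)=\frac{M_n^2t^2}{1-\frac{\gamma-1}2M_n^2(t^2-1)}\ \ge\ M_n^2+\tfrac12\kappa_n(t^2-1).$$
The normal mass flux is the same at $t=1$ and $t=N$, so $\int_1^N(1-m(t))\,dt/t=0$. Since $N^2-1\ge2N\ln N$, we get
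$$(1-M_n^2)\ln N\ \ge\ \tfrac12\kappa_n\Big(\frac{N^2-1}2-\ln N\Big)\ \ge\ \tfrac12\kappa_n(N-1)\ln N .$$
Finally, $M^2s^2=(1+s^2)M_n^2$ gives $\kappa s^4<(1+s^2)^2\kappa_n$, and (4) follows.

### 2.3 Taylor–Maccoll flows

Consider $\phi=|x|f(\omega)$. Let $\tau$ be the angle between the velocity $v$ and the axis, so that $f=q\cos(\omega-\tau)$ and $f_\omega=-q\sin(\omega-\tau)$. With $e_\omega$ the unit vector in the direction of increasing $\omega$, we have
$$(c^2-f_\omega^2)(f_{\omega\omega}+f)+c^2q\,\frac{\sin\tau}{\sin\omega}=0,\qquad \frac{dv}{d\omega}=(f_{\omega\omega}+f)\,e_\omega . \tag{5}$$
The first equation is (1). Take $\tau$ as the independent variable, with $'=d/d\tau$, and put
$$s=\tan(\omega-\tau),\qquad y=(1-M^2)s^2,\qquad b=s\cot\tau .$$
Then (5) becomes
$$(\ln q)'=-s,\qquad s'=-F,\qquad F:=1+s^2+(1+b)(1+y). \tag{6}$$
Consequently
$$sy'=\kappa s^4-2yF. \tag{7}$$

For $\beta\in(\mu,\pi/2)$, start (6) at $\tau=\delta$ with the data of Section 2.2. By (7), $1+y$ stays positive while $s>0$; this says that $|f_\omega|<c$. Hence $F>1+s^2$, and $q$, $s$ and $\omega=\tau+\arctan s$ all decrease.

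The solution continues until $s=0$. This happens at some $\tau=\omega=\theta(\beta)<\beta$, where the flow is tangent to $\partial K_{\theta(\beta)}$. We obtain the *Taylor–Maccoll flow* with shock angle $\beta$ on the cone $K_{\theta(\beta)}$. The function $\theta$ is smooth because $F=2$ at $s=0$.

Let $q_c$ be the speed on the cone. Define $\Psi_\beta$ on $K_\beta$ by
$$\Psi_\beta(x)=\begin{cases}|x|f(\omega),&\theta(\beta)\le\omega\le\beta,\\ q_c|x|,&\omega\le\theta(\beta).\end{cases}$$
It is locally $C^{1,1}$ away from the origin, and it equals $\phi^I$ on $\partial K_\beta$. Since $|\nabla\Psi_\beta|<U$, we have $\Psi_\beta<\phi^I$ in the interior of $K_\beta$.

### 2.4 Weak and strong solutions

Our comparison argument needs subsonic flows. The next proposition ensures that these suffice.

**Proposition 1.** *As $\beta\downarrow\mu$, we have $\theta(\beta)\to0$ and the velocity of the Taylor–Maccoll flow tends uniformly to $Ue_1$. Moreover $d\theta/d\beta>0$ on $(\mu,\beta_s]$.*

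*Proof.* Put $X=\kappa s^3\tan\tau$, so that $bX=\kappa s^4$. We have $\kappa'\le0$, and $s\tan\tau<1$ because $\omega<\pi/2$. Hence
$$sX'/X\le-3F+1+b. \tag{8}$$
Together with (7) this gives
$$s\Big(\ln\frac X{1+y}\Big)'\le1+b-\frac{3+y}{1+y}F\le-(1+b)(2+y)\le-s\cot\tau .$$
At the shock, $X\le2(1+y)$ by (3) and (4). Therefore
$$X\sin\tau\le2(1+y)\sin\delta\qquad\text{for }\delta\le\tau\le\theta(\beta). \tag{9}$$

**The limit.** Let $\beta\downarrow\mu$, so that $\delta\to0$. We have $s\le\tan\beta$ and $1+y\le1+s^2$, and $\kappa$ is bounded away from zero by (6). Fix $\tau_1>0$. Along any sequence with $\theta(\beta)>\tau_1$, (9) gives $s(\tau_1)\to0$. Also $s'\le-1$ gives $\theta(\beta)\le\tau_1+s(\tau_1)$. Thus $\theta(\beta)\to0$, and the claim about the velocity follows from (6).

**Variation in $\beta$.** Now let $\beta\le\beta_s$. While $M\ge1$ we have $y\le0$, so $X\le2$ by (9). Afterwards $y\ge0$, so $X$ decreases by (8). Hence $X\le2$ and $X\le2(1+y)$ throughout, and
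$$(1+X/2)^2\le1+\tfrac32X\le4+3y. \tag{10}$$

Put $\lambda=-\partial_\beta\ln q$ and $\sigma=\partial_\beta s$, with derivatives taken at fixed $\tau$. Regard $F$ as a function of $(\tau,s,q)$. Then
$$\lambda'=\sigma,\qquad \sigma'=-F_s\sigma-\kappa s^2(1+b)\lambda .$$
By (3), the values at $\tau=\delta$ are
$$\lambda=-\frac{d\ln q}{d\beta}-s\frac{d\delta}{d\beta}=(N-1)s,\qquad \sigma=\frac{ds}{d\beta}+F\frac{d\delta}{d\beta}=(1+s^2)(2-Ny).$$

Let $H=\frac12+\frac X4\le1$, $h=\kappa s^3H$ and $P=\sigma-h\lambda$. At the shock $y\le0$, so (4) gives $P>0$ there. Next,
$$P'=-(F_s+h)P+Q\lambda,\qquad Q:=-h'-h^2-F_sh-\kappa s^2(1+b).$$
A direct computation and (8) give
$$3F-sF_s=6+s^2+y+2b\ge5+2b,\qquad -sH'\ge\tfrac14bX(2+3y).$$
Using $\kappa'\le0$ and then (10), we obtain
$$\frac Q{\kappa s^2}\ \ge\ H(3F-sF_s)-sH'-bXH^2-1-b\ \ge\ \frac32+\frac{bX}4\Big(4+3y-(1+X/2)^2\Big)>0 .$$
So $P$ stays positive as long as $\lambda$ does. In turn $\lambda'=P+h\lambda>0$, so both stay positive up to the cone. There $h=0$, and $d\theta/d\beta=\sigma/F=P/2>0$. ∎

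From now on we fix an angle $\theta_B$ such that $K_{\theta_B}$ carries at least one Taylor–Maccoll flow. By Proposition 1 there is a smallest $\beta_w\in(\mu,\pi/2)$ with $\theta(\beta_w)=\theta_B$, and $\theta(\beta)<\theta_B$ for $\beta<\beta_w$.

**Definition 2.** The Taylor–Maccoll flow with shock angle $\beta_w$ is *weak*. Any other Taylor–Maccoll flow on $K_{\theta_B}$ is *strong*.

This agrees with the usual terminology and does not require counting the solutions.

## 3 Location of the bow shock

In this section we assume nothing about the flow at the tip.

### 3.1 Projectiles and admissible flows

A *projectile* is a closed set $B\subset K_{\theta_B}$ that is star-shaped about its tip $0$ and has connected complement $\Omega$. It is either bounded or ends in a sting. Precisely, we require that for some $R$
$$x\in B,\quad |x|\ge R,\quad t\ge0\qquad\Longrightarrow\qquad x+te_1\in B. \tag{11}$$
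Every compact convex subset of $K_{\theta_B}$ containing $0$ is a projectile. It need not be symmetric or aligned with the stream.

For a function $\phi$ on $\overline\Omega$ we use De Giorgi's descending slope
$$D^-\phi(x)=\limsup_{\overline\Omega\ni z\to x}\frac{\phi(x)-\phi(z)}{|x-z|}.$$
One may think of it as the speed with which gas arrives at $x$.

**Definition 3.** Let $\phi$ be Lipschitz on bounded subsets of $\overline\Omega$, with $\phi=\phi^I$ on an open set $I\subset\Omega$. Call $E=\Omega\setminus I$ the *disturbed region* and $S=\Omega\cap\partial I$ the *bow shock*. The flow is *admissible* if the following hold.

- **(A1) Mass and slip.** $\int_\Omega A(\nabla\phi)\cdot\nabla\zeta=0$ for every compactly supported Lipschitz function $\zeta$ on $\mathbb R^3$.
- **(A2) Entropy.** The subsonic set $\{D^-\phi<c_*\}$ is relatively open in $\overline\Omega$.
- **(A3) Bow shock.** Suppose a ball contained in $I$ touches $S$ at $x$, and its outer normal $n$ at $x$ has $n_1>\sin\mu$. Then the right derivative $\partial_1^+\phi(x)$ equals $V_1(n)$.
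- **(A4) Far field.** For some $R$, the set $I$ contains $\{x_1<-R\}$, and $\partial_1\phi\ge c_*$ almost everywhere in $\Omega\cap\{|x|>R\}$.

We take the same $R$ in (11) and (A4).

Condition (A2) is a weak form of the Lax condition. It holds wherever the velocity is continuous, including at a smooth wall. It imposes nothing at points reached by sonic or supersonic gas, such as points of compressive shocks, their intersections, and centres of expansion fans. It does exclude expansion shocks with a subsonic upstream side.

Condition (A3) holds on any $C^1$ shock up to which the velocity is continuous. Imposing it only at points with a tangent ball is a device from free boundary theory [3].

The inequality in (A4) holds if $\nabla\phi\to Ue_1$ at infinity. This condition cannot be dropped, since a strong flow past an infinite cone satisfies all the others. The weak flow past a slender infinite cone satisfies all four.

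**Theorem 4.** *Let $\phi$ be an admissible flow past a projectile $B\subset K_{\theta_B}$. If $\beta>\beta_s$ and $\theta(\beta)\ge\theta_B$, then*
$$E\subset K_\beta\qquad\text{and}\qquad\phi\ge\Psi_\beta\ \text{ on }E .$$
*Consequently the flow is undisturbed outside $K_{\max(\beta_w,\beta_s)}$. In particular, the bow shock cannot stand off from the tip.*

The second claim follows from the first. If $\beta_w>\beta_s$, take $\beta=\beta_w$. Otherwise let $\beta\downarrow\beta_s$, which Proposition 1 permits. The rest of this section proves the first claim.

### 3.2 Subsolution

Fix $\beta$ as in the theorem. We extend $\Psi_\beta$ to a function $\Psi$ on $\mathbb R^3$. First continue the solution of (5) to $\omega=\beta+\epsilon$, with $\epsilon>0$ small. Let $u_1$ and $u_2>0$ be the axial and transversal velocity reached there. Then set
$$\Psi=u_1x_1+u_2|\bar x|\qquad\text{for }\omega\ge\beta+\epsilon .$$
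The function $\Psi$ is homogeneous of degree one, and locally $C^{1,1}$ away from the closed negative axis. It has three properties.

**Speed.** Since $\beta>\beta_s$ and $\epsilon$ is small, $\Psi$ has a Lipschitz constant $L<c_*$. In particular $\phi^I-\Psi$ is strictly increasing in $x_1$. It is positive in the interior of $K_\beta$ and negative outside $K_\beta$.

**Mass flux.** For every compactly supported Lipschitz function $\zeta\ge0$,
$$\int_\Omega A(\nabla\Psi)\cdot\nabla\zeta\le0. \tag{12}$$
Indeed, outside $K_{\theta(\beta)}$ the field $A(\nabla\Psi)$ is bounded, continuous off the axis, and tangent to the cone. Its divergence is $0$ for $\omega<\beta+\epsilon$, and $\rho u_2/|\bar x|>0$ for larger $\omega$. So this region contributes a nonpositive amount.

Inside $K_{\theta(\beta)}$ the field is a positive constant times $x/|x|$. Since $B$ is star-shaped, each ray from $0$ meets $\Omega$ in a possibly empty interval $r>r_B$. On such a ray,
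$$\int_{r_B}^\infty r^2\,\partial_r\zeta\,dr=-r_B^2\,\zeta(r_B)-2\int_{r_B}^\infty r\,\zeta\,dr\le0 .$$
This proves (12).

**Shock strength.** For $\beta<\omega<\pi$, put $v=\nabla\Psi$ and $n=(Ue_1-v)/|Ue_1-v|$. Then
$$n_1>\sin\mu\qquad\text{and}\qquad v_1>V_1(n). \tag{13}$$
To see this, note that at $\omega=\beta$ we have $v=V(n)$ and $e_\omega=-n$. Also $f_{\omega\omega}+f<0$ by (5), so $dv/d\omega$ is a positive multiple of $n$. Therefore $dn/d\omega=0$ and $\frac d{d\omega}(v_1-V_1(n))>0$ at $\omega=\beta$. This proves (13) up to $\beta+\epsilon$, if $\epsilon$ is small. Beyond that angle, $v$ is constant in each meridional half-plane.

### 3.3 Minimum principle

Let $w=\phi-\Psi$. We show that $w\ge0$ on $E$.

**Bow shock at infinity.** Choose $\tilde\beta$ with $\max(\beta_s,\theta_B)<\tilde\beta<\beta$, and let $k=\cot\tilde\beta$. We claim that
$$x_1-k|\bar x|\ge-(1+k)R\qquad\text{on }E. \tag{14}$$
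Suppose not. Then for some $\eta>0$ the function $G=x_1-k|\bar x|+\eta|\bar x|^2$ takes a value below $-(1+k)R$ on $E$.

Since $\overline E\subset\{x_1\ge-R\}$, the function $G$ attains its minimum over $\overline E$ at some point $x$. There $k|\bar x|-\eta|\bar x|^2>kR$. Hence $|\bar x|>R$ and $\big|2\eta|\bar x|-k\big|<k$.

We have $G\ge0$ on $B$. So the set $\{G<G(x)\}$ misses both $B$ and $E$, and lies in $I$. Thus $x\in S$, and a ball in $I$ touches $S$ at $x$ with normal $n=\nabla G/|\nabla G|$. This normal has $n_1>\sin\tilde\beta$. As $\tilde\beta>\beta_s$, (A3) gives $\partial_1^+\phi(x)<c_*$. This contradicts (A4), so (14) holds.

**Growth.** Take $x\in E$ with $|x|>R$. Move in the direction $-e_1$ until first reaching a point $z$ with $z\in S$ or $|z|=R$. By (11) the segment does not meet $B$. By (A4),
$$w(x)\ge w(z)+(c_*-L)\,|x-z| .$$
If $z\in S$, then $w(z)=(\phi^I-\Psi)(z)$, and (14) puts $z$ within bounded distance of $K_{\tilde\beta}$. On $K_{\tilde\beta}\setminus\{0\}$ the homogeneous function $\phi^I-\Psi$ is positive. So in either case $w(z)\ge a|z|-C$, with constants $a>0$ and $C$. It follows that $w\to+\infty$ as $|x|\to\infty$ in $\overline E$.

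Now assume that $w$ is negative somewhere in $E$. Then it attains a minimum $-m<0$ over $\overline E$, on a compact set $\Sigma$.

**Shock.** Suppose that $x\in\Sigma\cap\overline I$. Then $(\phi^I-\Psi)(x)=-m$. So $x$ lies outside $K_\beta$, hence off the body, and $x\in S$.

The open set $O=\{\phi^I-\Psi<-m\}$ misses $B$. It also misses $S$, where $\phi^I-\Psi=w\ge-m$. With each of its points, $O$ contains the ray from that point in the direction $-e_1$, and this ray enters $I$. Therefore $O\subset I$.

If $x$ is off the axis, then $\Psi$ is $C^{1,1}$ near $x$. So $O$ contains a ball touching $S$ at $x$, with the normal $n$ of (13). If $x$ is on the negative axis, the same holds with $v=(u_1,u_2,0)$, because $\Psi\ge u_1x_1+u_2x_2$ near $x$.

In both cases (A3) and (13) give
$$\partial_1^+\phi(x)=V_1(n)<\partial_1\Psi(x)<U .$$
For small $t>0$ we therefore have $\phi<\phi^I$ at $x+te_1$, so this point lies in $E$. We also have $w<-m$ there, a contradiction.

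**Interior and wall.** We now know that $\Sigma\cap\overline I=\emptyset$. So each $x\in\Sigma$ is a local minimum of $w$ relative to $\overline\Omega$, which implies
$$D^-\phi(x)\le L<c_* .$$
This includes points on the wall and the tip. By (A2), for small $\eta>0$ the compact set $\{x\in\overline E:w\le\eta-m\}$ lies in the subsonic set. It also misses $\overline I$. Almost everywhere on its intersection with $\Omega$ we have $|\nabla\phi|=D^-\phi<c_*$.

Let $\zeta=(\eta-m-w)_+$ on $\overline E$ and $\zeta=0$ on $\overline I$. This function extends to a nonnegative, compactly supported Lipschitz function on $\mathbb R^3$. Subtracting (12) from (A1) gives
$$\int_{\Omega\cap\{\zeta>0\}}\big(A(\nabla\phi)-A(\nabla\Psi)\big)\cdot(\nabla\phi-\nabla\Psi)\le0 .$$
By (2), $\nabla\zeta=0$ almost everywhere in $\Omega$. Since $\Omega$ is connected and $\zeta=0$ on $I$, we get $\zeta=0$ on $\overline\Omega$. But $\zeta=\eta$ on $\Sigma$, a contradiction.

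**Conclusion.** Hence $w\ge0$ on $E$. On $S$ this says $\phi^I\ge\Psi$, so $S\subset K_\beta$. The complement of $K_\beta$ is connected, misses $B$ and $S$, and meets $I$. It is therefore contained in $I$. Theorem 4 is proved. ∎

## 4 Non-existence of strong shocks

Theorem 4 already excludes every strong Taylor–Maccoll flow at the tip. Indeed, by Proposition 1 its shock angle exceeds both $\beta_w$ and $\beta_s$. We now identify the flow at the tip without assuming that it is axisymmetric.

**Definition 5.** A *conical flow* on $K_{\theta_B}$ is a continuous function $\phi_0$ on $\{\omega\ge\theta_B\}$, homogeneous of degree one, with these properties.

- It equals $\phi^I$ outside $E_0=\{\theta_B\le\omega\le\omega_S\}$, where $\omega_S\in(\theta_B,\pi)$ is a $C^2$ function of the azimuth.
- On $E_0\setminus\{0\}$ it is $C^2$ and solves (1), with the slip condition at $\omega=\theta_B$.
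- The surface $\omega=\omega_S$ is a shock as in Section 2.2, with $E_0$ downstream.
- In $E_0$, the velocity component perpendicular to $x$ is smaller than $c$.

All Taylor–Maccoll flows on $K_{\theta_B}$, weak or strong, are conical flows. The last condition does not require the flow to be subsonic.

**Theorem 6.** *Let $\phi$ be an admissible flow past a projectile $B\subset K_{\theta_B}$. Suppose that for some sequence $t_j\downarrow0$, the rescaled potentials $\phi(t_jx)/t_j$ converge pointwise outside $K_{\theta_B}$ to a conical flow $\phi_0$ on $K_{\theta_B}$. Then $\phi_0$ is the weak Taylor–Maccoll flow.*

The inclusion $B\subset K_{\theta_B}$ is automatic for a convex body whose tangent cone at the tip is $K_{\theta_B}$.

*Proof.* We restrict all functions to the unit sphere, with metric $g$. There (1) reads
$$\mathcal N[f]:=(c^2g-\nabla f\otimes\nabla f):(\nabla^2f+fg)=0,\qquad c^2=c_0^2-\tfrac{\gamma-1}2\big(f^2+|\nabla f|^2\big).$$
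The matrix $\mathsf a=c^2g-\nabla f\otimes\nabla f$ belonging to $f=\phi_0$ is positive definite on $E_0$.

**Touching.** Let $f$ be $C^{1,1}$ on a closed annulus in $E_0$ with $C^2$ boundary. Suppose that, for one choice of sign, $d=\pm(\phi_0-f)\ge0$ and $\pm\mathcal N[f]\ge0$. Subtracting the equations gives
$$\mathsf a:\nabla^2d\le C\,(d+|\nabla d|).$$
We apply the strong maximum principle and the Hopf lemma [11, Theorem 9.6 and Lemma 3.4]. They show that if $d$ and $\nabla d$ vanish at one point of the annulus, then $d\equiv0$. In the applications below, $f$ is smooth near the boundary.

**From below.** If $\beta_w>\beta_s$, put $\beta_1=\beta_w$. Otherwise take $\beta_1$ slightly larger than $\beta_s$. By Proposition 1 we then have $\theta(\beta)>\theta_B$ on $(\beta_w,\beta_1]$.

Theorem 4 passes to the limit. It gives $\phi_0=\phi^I$ outside $K_{\beta_1}$ and $\phi_0\ge\Psi_{\beta_1}$ inside. Just behind its shock, $\phi_0<\phi^I$. Hence for $\beta=\beta_1$ we have
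$$E_0\subset K_\beta,\qquad \phi_0\ge\Psi_\beta\ \text{ on }E_0. \tag{15}$$

Let $\beta$ be the smallest number in $[\beta_w,\beta_1]$ for which (15) holds, and suppose $\beta>\beta_w$. If $d=\phi_0-\Psi_\beta$ were positive on $E_0$, the shock of $\phi_0$ would lie in the interior of $K_\beta$, and we could decrease $\beta$. So $d$ has a zero. At this zero $\nabla d=0$:

- In the interior this is clear.
- On the wall both flows satisfy the slip condition, because $\Psi_\beta$ is radial there.
- On the shock, $\Psi_\beta=\phi^I$ puts the point on $\partial K_\beta$. The two shocks are tangent there, so they have the same downstream velocity.

Since $\mathcal N[\Psi_\beta]\ge0$, we conclude that $d\equiv0$. But $\mathcal N[\Psi_\beta]=2c^2q_c>0$ for $\theta_B<\omega<\theta(\beta)$, while $\mathcal N[\phi_0]=0$. This contradiction proves (15) for $\beta=\beta_w$.

**Comparison with the incoming flow.** By (15), $\phi^I>0$ on $E_0$. Let $\Lambda\ge1$ be the maximum of $\phi_0/\phi^I$ on $E_0$, and put $d=\Lambda\phi^I-\phi_0\ge0$. Linear functions satisfy $\nabla^2f+fg=0$, so $\mathsf a:(\nabla^2d+dg)=0$.

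On the wall $\partial_\omega d=-\Lambda U\sin\theta_B<0$. So $d$ has no zero on the wall. By the strong maximum principle it has none in the interior either. It therefore vanishes on the shock, which gives $\Lambda=1$ and
$$\phi_0<\phi^I\qquad\text{for }\theta_B\le\omega<\omega_S. \tag{16}$$

**From above.** Let $\beta_0=\max(\mu,\theta_B)$, so that $\beta_0<\beta_w$. For $\beta\in(\beta_0,\beta_w]$, put $C_\beta=\{\theta_B\le\omega\le\beta\}$. Since $\theta(\beta)\le\theta_B$, the function $\Psi_\beta$ solves (1) on $C_\beta$. Consider the property
$$C_\beta\subset E_0,\qquad \phi_0\le\Psi_\beta\ \text{ on }C_\beta. \tag{17}$$

At a minimum of $\omega_S$, the shock normal has $n_1=\sin\omega_S$. Hence $\min\omega_S>\beta_0$. As $\beta\downarrow\beta_0$, we have $\Psi_\beta-\phi^I\to0$ uniformly on $C_\beta$. This follows from Proposition 1 if $\theta_B<\mu$, and from the shrinking of $C_\beta$ otherwise. By (16), property (17) therefore holds for $\beta$ near $\beta_0$.

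Let $\beta$ be the largest number in $(\beta_0,\beta_w]$ for which (17) holds, and suppose $\beta<\beta_w$. If $d=\Psi_\beta-\phi_0$ were positive on $C_\beta$, the circle $\omega=\beta$ would lie in the interior of $E_0$, and we could increase $\beta$. So $d$ has a zero.

- The zero is not on the wall. There $\partial_\omega d=\partial_\omega\Psi_\beta<0$, since $\theta(\beta)<\theta_B$.
- If it is on $\omega=\beta$, then by (16) it lies on the shock of $\phi_0$. The two shocks are tangent there, so $\nabla d=0$.
- If it is in the interior, again $\nabla d=0$.

Hence $d\equiv0$, which contradicts $\partial_\omega d<0$ on the wall. So (17) holds for $\beta=\beta_w$.

Combining (15) and (17) gives $E_0=C_{\beta_w}$ and $\phi_0=\Psi_{\beta_w}$ on this set. ∎

## 5 Conclusion

In steady potential flow, the choice between the two conical shocks is decided without any appeal to stability. For a star-shaped projectile, supersonic flow at large distances forces the bow shock to be attached and excludes the strong solution. The only conical flow that can appear at a circular tip is the weak one.

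Three questions remain outside this argument. The first is the existence of admissible flows past a given finite body. The second is the identification of the limit at a non-circular or yawed tip, where Theorem 4 still applies but gives only a bound. The third is the Euler system with vorticity, which has no potential to compare.
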